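# Minimax rates in functional linear quantile regression with discretely observed and noisy covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rates for estimating the slope function and the conditional quantile function in functional linear quantile regression. Each of $n$ covariate curves is recorded on a grid of mesh $\Delta$, with or without measurement error. Our upper bounds hold uniformly in the quantile index and match our lower bounds without logarithmic factors. They cover every polynomial decay of the eigenvalues and of the slope coefficients that is compatible with the model. No spacing of the eigenvalues is assumed, and the principal scores need only fourth moments. In particular, we find the exact sampling frequency at which the principal component estimator of Kato (2012) attains the rate for fully observed curves. In his range of parameters, measurement error does not change the minimax rates. We also construct an estimator that adapts to all smoothness parameters on dense grids.

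## 1. Introduction

Quantile regression (Koenker and Bassett, 1978) describes how a covariate affects the whole conditional distribution of a response. In its functional linear version (Cardot, Crambes and Sarda, 2005), the covariate is a curve $X$ and each conditional quantile is an affine functional of $X$. Estimating the slope of this functional is an ill-posed problem, and the curves are usually available only at finitely many points.

Kato (2012) studied quantile regression on the first $m$ estimated principal scores. Suppose that the covariance eigenvalues decay like $j^{-\alpha}$, that the slope coefficients are $O(j^{-\beta})$, and that $\mathbb E(X(t)-X(t'))^2\le C|t-t'|^\gamma$. With $m\asymp n^{1/(\alpha+2\beta)}$, he obtained the rate $n^{-(2\beta-1)/(\alpha+2\beta)}$ for the slope. His theorem requires $\beta>\alpha/2+1$, eigenvalue gaps of order $j^{-\alpha-1}$, exact measurements, and a mesh $\Delta$ such that

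$$
(n\vee m^{3\alpha+3}\log n)\,\Delta^\gamma=O(1). \tag{1.1}
$$

He left the case of measurement errors open, and studied the choice of $m$ only by simulation.

This paper removes all four restrictions. Let $\sigma\ge0$ be the size of the measurement errors. For all $\alpha>1$ and $\beta>1/2$, and every $\gamma$ compatible with $\alpha$, the minimax rate for the slope in squared $L_2$ norm is

$$
n^{-\frac{2\beta-1}{\alpha+2\beta}}+\Delta^{\frac{\gamma(2\beta-1)}{\alpha+2\beta-1}}+\Big(\frac{\sigma^2\Delta}{n}\Big)^{\frac{2\beta-1}{2\alpha+2\beta}}. \tag{1.2}
$$

The minimax rate for the conditional quantile function is

$$
n^{-\frac{\alpha+2\beta-1}{\alpha+2\beta}}+\Delta^{\gamma}+\Big(\frac{\sigma^2\Delta}{n}\Big)^{\frac{\alpha+2\beta-1}{2\alpha+2\beta}}. \tag{1.3}
$$

The upper bounds hold for all deterministic grids of mesh at most $\Delta$, and the lower bounds hold for the common equispaced grid. Thus (1.1) can be replaced by $(n/m)\Delta^\gamma=O(1)$, and by nothing weaker.

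We use three estimators:

1. Kato's estimator, which is optimal for exact measurements when $\alpha+2\beta>3$, and for all $\beta>1/2$ if, for example, $X$ is Gaussian;
2. a reweighted estimator, which needs neither of these conditions and selects its own cutoff;
3. an instrumental variable estimator, which handles measurement errors.

The closest earlier results concern mean regression, where the first term of (1.2) is due to Hall and Horowitz (2007). Yan and Yao (2026a, b) recently obtained minimax rates for noisy curves sampled at independent random points. The third terms of (1.2) and (1.3) are the ones they found, and the second terms do not occur in their design. They also describe work of Cai and Li (2026) on minimax rates and adaptation with known trigonometric eigenfunctions. See also Crambes, Kneip and Sarda (2009) and Sphabmixay (2026).

For the check loss, Sang, Shang and Du (2022) developed inference in a reproducing kernel Hilbert space. Kalogridis and Nagy (2023) bounded the prediction error of spline estimators by a nonparametric rate with a logarithmic factor, plus a discretization term. To our knowledge, no sharp dependence on $\Delta$ or $\sigma$ was known for quantile regression, and the second term of (1.2) is new even as a lower bound for mean regression. That term arises because the eigenfunctions are unknown.

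Several of our tools have precedents. Gap-free analyses of spectral cutoff for least squares appear in Blanchard and Mücke (2018) and Wahl (2018), and relative perturbation bounds in Jirak and Wahl (2020). The reweighted estimator combines pairwise comparisons, as in Baraud, Birgé and Sart (2017), with selection in the style of Goldenshluger and Lepski (2011). Tekwe et al. (2019) used instruments for functional measurement error, and Chesher (2017) studied the second-order effect of small errors on quantiles. Perturbations that are invisible on a grid were used in lower bounds by Cai and Yuan (2011) and Belhakem et al. (2021). The main new ingredients here are a weight that restores quadratic growth to the check loss, and a pair of models with identical observed laws and widely separated slopes.

Section 2 defines the estimators and Section 3 states the results. Section 4 proves the upper bounds and Section 5 the lower bounds.

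**Notation.** We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2[0,1]$. The symbol $\|\cdot\|$ also denotes operator norms, and $|\cdot|$ is the Euclidean norm. Put $(x\otimes y)f=\langle y,f\rangle x$ and $x^{\otimes2}=x\otimes x$. The sample average over $i$ is $\mathbb E_n$, and $\|q\|_n^2=\mathbb E_n[q_i^2]$ for $q\in\mathbb R^n$. Throughout,

$$s=\alpha+2\beta .$$

Positive constants $c,C$ may change from line to line. Probabilities are outer probabilities where necessary.

## 2. Methodology

### 2.1. Model and observations

Let $Y$ be a real random variable and let $X$ be a càdlàg random function on $[0,1]$ with $\mathbb E\|X\|^2<\infty$. Put $\mu=\mathbb EX$ and $X^c=X-\mu$. Fix a nonempty set $\mathcal U\subset[\epsilon,1-\epsilon]$, where $\epsilon>0$. The conditional quantiles of $Y$ given $X$ are assumed to satisfy

$$
Q(u\mid X)=a(u)+\langle b_u,X^c\rangle,\qquad u\in\mathcal U .
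$$

The covariance operator is $K=\sum_j\kappa_j\phi_j^{\otimes2}$, where $\kappa_1\ge\kappa_2\ge\cdots$ and $\{\phi_j\}$ is an orthonormal basis.

We observe $Y_i$ and

$$
W_{il}=X_i(t_{il})+\sigma\zeta_{il},\qquad 0=t_{i1}<\dots<t_{i,L_i+1}=1 .
$$

The points $t_{il}$ are deterministic, with consecutive gaps at most $\Delta\le1/2$.

Divide $[0,1)$ into $J=\lfloor1/(2\Delta)\rfloor$ half-open cells of equal length. Each cell contains at least two sampling points of each subject. Let $\hat X_i$ be the step function whose value on each cell is the first measurement of subject $i$ in that cell. Define $\check X_i$ in the same way from the second measurement.

When $\sigma=0$, the estimators of Sections 2.2 and 2.3 may instead use Kato's rule $\hat X_i=\sum_lW_{il}1_{[t_{il},t_{i,l+1})}$. The proofs cover both choices.

### 2.2. The PCA estimator

Let $\bar X=\mathbb E_n[\hat X_i]$ and $\hat K=\mathbb E_n[(\hat X_i-\bar X)^{\otimes2}]$. Denote the leading eigenpairs of $\hat K$ by $(\hat\kappa_j,\hat\phi_j)$. For $k$ with $\hat\kappa_k>0$, put

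$$
\mathcal H_k=\operatorname{span}(\hat\phi_1,\dots,\hat\phi_k),\qquad
\Pi_kx=\big(\hat\kappa_j^{-1/2}\langle x,\hat\phi_j\rangle\big)_{j\le k},\qquad
z_i^k=\big(1,\Pi_k(\hat X_i-\bar X)\big).
$$

Then $\mathbb E_n[(z_i^k)^{\otimes2}]=I_{k+1}$. Let $\mathcal V_k=\{(z_i^k\cdot v)_{i\le n}:v\in\mathbb R^{k+1}\}$. Each $q\in\mathcal V_k$ has a unique representation $q_i=a+\langle f,\hat X_i-\bar X\rangle$ with $a\in\mathbb R$ and $f\in\mathcal H_k$.

Let $\rho_u(y)=\{u-1(y\le0)\}y$. The *PCA estimator* $(\hat a(u),\hat b_u)$ represents any minimizer of $\mathbb E_n[\rho_u(Y_i-q_i)]$ over $q\in\mathcal V_m$. For all three estimators we set

$$\hat Q(u\mid x)=\hat a(u)+\langle\hat b_u,x-\bar X\rangle .$$

An estimator is set to zero if an eigenvalue needed in its definition is not positive.

### 2.3. The reweighted estimator

The check loss grows only linearly, whereas we measure errors quadratically. We therefore compare two fits with more weight where they differ most. For $\omega\in\{0,1\}$, define

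$$
T_u^\omega(q,q')=\mathbb E_n\big[(1+\omega|q_i-q_i'|)\{\rho_u(Y_i-q_i)-\rho_u(Y_i-q_i')\}\big],
$$

$$
\pi_k^\omega(R)=A\Big\{R\sqrt{(k+\log n)/n}+\omega R^2\sqrt{\nu_k\log n}\Big\},\qquad
\nu_k=n^{-1}\mathbb E_n|z_i^k|^4 .
$$

Here $A$ is the universal constant of Lemma 4.5. Let

$$
\Gamma_u(q)=\max_{1\le k\le\operatorname{rank}\hat K}\ \sup_{g\in\mathcal V_k,\ \|g\|_n\le1}\big\{T_u^1(q,q+g)-\pi_k^1(\|g\|_n)\big\}\ \ge 0 .
$$

Choose $\hat m(u)$ and $\hat q(u)\in\mathcal V_{\hat m(u)}$ to minimize $\Gamma_u(q)+k/n$ over all $k$ and $q\in\mathcal V_k$, to within $1/n$. The *reweighted estimator* is the pair $(\hat a(u),\hat b_u)$ that represents $\hat q(u)$. It uses no smoothness parameter and no bound on the conditional density.

### 2.4. The instrumental variable estimator

Split the subjects into two halves. From the first half compute the means $\bar X$ of $\hat X_i$ and $\bar X'$ of $\check X_i$. Let $\hat K$ now be the symmetric part of

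$$\mathbb E_n[(\hat X_i-\bar X)\otimes(\check X_i-\bar X')],$$

and define $\mathcal H_m$ and $\Pi_m$ from its $m$ largest eigenvalues. On the second half put

$$
z_i=\big(1,\Pi_m(\check X_i-\bar X)\big),\qquad
S_u(a,f)=\mathbb E_n\big[z_i\{1(Y_i\le a+\langle f,\hat X_i-\bar X\rangle)-u\}\big].
$$

The *IV estimator* minimizes $|S_u(a,f)|$, to within $1/n$, over $a\in\mathbb R$ and $f\in\mathcal H_m$ with $\|f\|\le B$. Here $B^2=C_1^2\sum_jj^{-2\beta}$, with $C_1$ as in the next section.

## 3. Rates of convergence

Fix $\alpha>1$, $\beta>1/2$, $\gamma\in(0,2]$ and a sufficiently large constant $C_1$. We assume the following.

- **(A1)** The pairs $(Y_i,X_i)$ are independent copies of $(Y,X)$.
- **(A2)** $\mathbb E\langle X^c,\phi_j\rangle^4\le C_1\kappa_j^2$ for all $j$.
- **(A3)** $C_1^{-1}j^{-\alpha}\le\kappa_j\le C_1j^{-\alpha}$ for all $j$.
- **(A4)** $\sup_{u\in\mathcal U}|\langle b_u,\phi_j\rangle|\le C_1j^{-\beta}$ for all $j$.
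- **(A5)** The conditional distribution function $F(y\mid X)$ is twice continuously differentiable in $y$, and both derivatives are bounded by $C_1$.
- **(A6)** $\inf_{u\in\mathcal U}F'(Q(u\mid X)\mid X)\ge C_1^{-1}$.
- **(A7)** $\Delta=\Delta_n\to0$.
- **(A8)** $\mathbb E(X(t)-X(t'))^2\le C_1|t-t'|^\gamma$ for all $t,t'$.
- **(A9)** $0\le\sigma=\sigma_n\le C_1$. The $\zeta_{il}$ are independent of each other and of all $(Y_i,X_i)$, with $\mathbb E\zeta_{il}=0$ and $\mathbb E\exp(\zeta_{il}^2/4)\le2$.

Assumptions (A1)–(A8) are Kato's, without the spacing condition and the bound on $\int\mathbb EX^4$. His condition $\beta>\alpha/2+1$ is replaced by $\beta>1/2$, which is exactly what makes (A4) a bound in $L_2$. The laws of the measurement errors are unknown and may vary with $i$ and $l$.

Let $\mathcal F$ be the class of laws of $(Y,X)$ that satisfy the model, (A2)–(A6) and (A8). Kato asked whether his compatibility condition between $\alpha$ and $\gamma$ is tight. It misses only the case $\gamma=\alpha-1<2$.

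**Proposition 3.1.** *The class $\mathcal F$ is nonempty for large $C_1$ if and only if $\gamma\le\alpha-1$ and $(\alpha,\gamma)\ne(3,2)$.*

We assume this condition from now on. Define

$$\mathcal E(\hat Q,u)=\int\{\hat Q(u\mid x)-Q(u\mid x)\}^2\,dP_X(x).$$

We say that an estimator *has resolution $m=m_n$* if

$$
\sup_{u\in\mathcal U}\|\hat b_u-b_u\|^2=O_P(m^{-(2\beta-1)}),\qquad
\sup_{u\in\mathcal U}\mathcal E(\hat Q,u)=O_P(m^{-(s-1)}). \tag{3.1}
$$

All stochastic orders are uniform over $\mathcal F$, the error laws and the grids. Put

$$
m_*=\min\Big\{n^{1/s},\ \Delta^{-\gamma/(s-1)},\ \big(n/(\sigma^2\Delta)\big)^{1/(s+\alpha)}\Big\},
$$

where the last entry is $+\infty$ if $\sigma=0$. Resolution $m_*$ gives exactly the rates (1.2) and (1.3).

**Theorem 3.1.** *Assume (A1)–(A9).*

*(a) There is an estimator with resolution $m_*$.*

*(b) Suppose that all curves are sampled at the points $l/L$, $0\le l\le L$, with $\Delta=1/L$, and that the $\zeta_{il}$ are standard normal. There is $c>0$ such that, for each $u\in\mathcal U$ and all large $n$,*

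$$
\inf_{\bar b}\sup_{\mathcal F}\mathbb P\big\{\|\bar b-b_u\|^2\ge c\,m_*^{-(2\beta-1)}\big\}\ge\tfrac12,\qquad
\inf_{\bar Q}\sup_{\mathcal F}\mathbb P\big\{\mathcal E(\bar Q,u)\ge c\,m_*^{-(s-1)}\big\}\ge\tfrac12 .
$$

*The infima range over all estimators based on the observed data. The bounds remain true if $\mathcal F$ is restricted to Gaussian location models with $\kappa_j=j^{-\alpha}$.*

The models used in (b) satisfy Kato's spacing and moment conditions, so imposing those conditions does not improve the rates.

Suppose that $\gamma\alpha\le s-1$, and let $m$ be the smaller of the first two entries of $m_*$. Then $n/\Delta\ge m^{s+\alpha}$, so the third entry does not affect the order of $m_*$. Hence measurement error leaves the minimax rates unchanged whenever $\gamma\le1$ or $\beta\ge(\alpha+1)/2$. This includes all of Kato's range.

The next three theorems identify the estimators. The first mentions an optional condition, which holds for instance under (A2) when the principal scores are independent:

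$$
\mathbb E\langle X^c,f\rangle^4\le C_1\langle f,Kf\rangle^2\quad\text{for all }f . \tag{3.2}
$$

**Theorem 3.2.** *Assume (A1)–(A9), and assume either $s>3$ or (3.2). If*

$$m\asymp\min\{n^{1/s},(\Delta^\gamma+\sigma^2\Delta)^{-1/(s-1)}\},$$

*then the PCA estimator has resolution $m$. In particular, it is minimax optimal if $\sigma=0$ or $\gamma\le1$.*

Since $\beta>\alpha/2+1$ implies $s>4$, this contains Theorems 3.1 and 3.2 of Kato (2012). As an example, take $\alpha=2$, $\gamma=1$ and $\beta=3$. Condition (1.1) asks for order $n^{9/8}\log n$ exact measurements per curve. On equispaced grids, order $n^{7/8}$ measurements are necessary and sufficient for the same rate, and they may be noisy.

**Theorem 3.3.** *Assume (A1)–(A9) and $\Delta^\gamma+\sigma^2\Delta=O(n^{-(s-1)/s})$. Then the reweighted estimator has resolution $n^{1/s}$.*

If $\sigma=0$ or $\gamma\le1$, this single procedure therefore attains the rates for fully observed curves on every equispaced grid on which they are attainable.

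**Theorem 3.4.** *Assume (A1)–(A9) and $s>3$. If $m\asymp m_*$, then the IV estimator has resolution $m_*$.*

We note the limits of these results. Adaptation is proved only under the sampling condition of Theorem 3.3. We give no efficient algorithm for the reweighted or the IV estimator. Finally, the rates are the best possible in terms of the mesh, but particular designs that stagger the grids across subjects may allow faster rates.

## 4. Proofs of the upper bounds

### 4.1. Reduction of the problem

In Theorem 3.3, let $m=\lceil n^{1/s}\rceil$. In all three theorems, put

$$
\lambda=m^{-\alpha},\qquad \delta=m^{-(s-1)/2},\qquad \tau=\delta/\sqrt\lambda=m^{1/2-\beta},\qquad K_\lambda=K+\lambda I .
$$

Then $m\to\infty$ and

$$
\frac{m+\log n}{n}+\Delta^\gamma+\frac{\sigma^2\Delta m^{\alpha+1}}{n}\le C\delta^2,\qquad
\frac{m^2}{n}\le\frac{m}{n\lambda}\le C\tau^2\to0 . \tag{4.1}
$$

In Theorems 3.2 and 3.3 we also have $\sigma^2\Delta\le C\delta^2$.

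Write $\hat X_i=X_i+D_i+N_i$ and $\check X_i=X_i+\check D_i+\check N_i$, where $N_i$ and $\check N_i$ are the step functions formed from the measurement errors. By (A8), $\mathbb E\|D_i\|^2\le C\Delta^\gamma$. By (A9),

$$
\mathbb E\|N_i\|^2\le C,\qquad \max_i\|N_i\|^2=O_P(\log n),\qquad \mathbb E\langle f,N_i\rangle^2\le C\sigma^2\Delta\|f\|^2,
$$

$$
\mathbb E\|\mathbb E_n[N_i^{\otimes2}]\|\le C\sigma^2(\Delta+n^{-1}),\qquad
\mathbb E\|\mathbb E_n[N_i\otimes\check N_i]\|\le C\sigma^2(\sqrt{\Delta/n}+n^{-1}). \tag{4.2}
$$

The same bounds hold for $\check D_i$ and $\check N_i$.

To verify (4.2), use the normalized cell indicators as coordinates. The operators become $\sigma^2/J$ times sample second-moment matrices of sub-Gaussian vectors in $\mathbb R^J$. Bernstein's inequality on a $1/4$-net shows that the expected deviation of such a matrix from its mean is at most $C(\sqrt{J/n}+J/n)$; see Vershynin (2018, Section 4.6). The means are bounded in the first case and zero in the second.

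It follows that, in Theorems 3.2 and 3.3,

$$
\|\mathbb E_n[(D_i+N_i)^{\otimes2}]\|=O_P(\delta^2). \tag{4.3}
$$

Let $V_i=K_\lambda^{-1/2}X_i^c$. Since $\sum_j\kappa_j/(\kappa_j+\lambda)\le Cm$, assumption (A2) and Minkowski's inequality give $\mathbb E\|V_i\|^4\le Cm^2$. Using the Hilbert–Schmidt norm, we get

$$
\|\mathbb EV_i^{\otimes2}\|\le1,\qquad
\mathbb E\|\mathbb E_n[V_i^{\otimes2}]-\mathbb EV_i^{\otimes2}\|^2\le Cm^2/n\le C\tau^2 . \tag{4.4}
$$

**Lemma 4.1.** *In each of Theorems 3.2–3.4,*

$$
\eta:=\|K_\lambda^{-1/2}(\hat K-K)K_\lambda^{-1/2}\|=O_P(\tau),\qquad
\|K_\lambda^{-1/2}(\bar X-\mu)\|=O_P(\tau).
$$

*Proof.* The second quantity has mean square at most $C\{m/n+\Delta^\gamma/\lambda+1/(n\lambda)\}\le C\tau^2$. The same is true for $\bar X'$. We may therefore center at $\mu$ in the definition of $\hat K$. Expand the tensor products and multiply by $K_\lambda^{-1/2}$ on both sides.

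The term containing only $X_i^c$ is handled by (4.4). The noise-free terms containing $D_i$ or $\check D_i$ are $O_P(\tau)$. This follows from $\mathbb E\|K_\lambda^{-1/2}D_i\|^2\le C\tau^2$ and the inequality

$$\|\mathbb E_n[x_i\otimes y_i]\|^2\le\|\mathbb E_n[x_i^{\otimes2}]\|\,\|\mathbb E_n[y_i^{\otimes2}]\|.$$

A term with exactly one noise factor is an average of independent centered operators. Its mean square Hilbert–Schmidt norm is at most $Cm/(n\lambda)\le C\tau^2$.

It remains to treat the term with two noise factors, using (4.2). In Theorems 3.2 and 3.3 it is $O_P(\delta^2/\lambda)=O_P(\tau^2)$. In Theorem 3.4 it is $O_P(\tau)$, because (4.1) gives $\lambda^{-1}\sqrt{\sigma^2\Delta/n}\le Cm^{-\beta}$. ∎

Let $\hat P$ be the orthogonal projection onto $\mathcal H_m$, and put $\hat P^\perp=I-\hat P$.

**Lemma 4.2.** *Fix $M\ge1$. With probability tending to one, every $k\le Mm$ satisfies $\hat\kappa_k\ge c_M\lambda$, and every $f\in\mathcal H_k$ satisfies*

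$$
\|K_\lambda^{1/2}f\|^2\le C_M\langle f,\hat Kf\rangle,\qquad
|\langle f,(\hat K-K)f\rangle|\le C_M\eta\langle f,\hat Kf\rangle . \tag{4.5}
$$

*Moreover,*

$$
\sup_u\big\{\|K_\lambda^{1/2}\hat P^\perp b_u\|^2+|\langle\hat P^\perp b_u,\hat K\hat P^\perp b_u\rangle|\big\}=O_P(\delta^2). \tag{4.6}
$$

*Proof.* By the definition of $\eta$,

$$(1-\eta)K_\lambda\le\hat K+\lambda I\le(1+\eta)K_\lambda.$$

The min–max principle gives $|\hat\kappa_j-\kappa_j|\le\eta(\kappa_j+\lambda)$. Since $\eta=o_P(1)$, the bound on $\hat\kappa_k$ and (4.5) follow. On the event $\eta\le1/2$, there is also a constant $C_2\geq1$ such that

$$\|\hat K\hat P^\perp\|\le C_2\lambda,\qquad \|K_\lambda^{1/2}\hat P^\perp\|\le C\sqrt\lambda .$$

Let $P_0$ project onto the span of those $\phi_j$ with $\kappa_j\ge2C_2\lambda$. We have the identity

$$
\hat P^\perp P_0=(\hat K\hat P^\perp)(\hat P^\perp P_0)(K^{-1}P_0)-\hat P^\perp(\hat K-K)K^{-1}P_0 .
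$$

The first term on the right has norm at most $\frac12\|\hat P^\perp P_0\|$. The second has norm at most

$$\|\hat P^\perp K_\lambda^{1/2}\|\,\eta\,\|K_\lambda^{1/2}K^{-1}P_0\|\le C\eta.$$

Hence $\|\hat P^\perp P_0\|\le C\eta$. By (A3) and (A4), $\|(I-P_0)b_u\|\le C\tau$. Therefore $\sup_u\|\hat P^\perp b_u\|\le C(\tau+\eta)=O_P(\tau)$, and (4.6) follows because $\lambda\tau^2=\delta^2$. ∎

For $v=(v_0,\dots,v_k)$, put $f_v=\sum_{j=1}^kv_j\hat\kappa_j^{-1/2}\hat\phi_j$, so that $|v|^2=v_0^2+\langle f_v,\hat Kf_v\rangle$. By (4.5) and duality, for $k\le Mm$,

$$
\|K_\lambda^{1/2}f_v\|\le C_M|v|,\qquad |\Pi_kx|\le C_M\|K_\lambda^{-1/2}x\| . \tag{4.7}
$$

Set $a_u^*=a(u)+\langle b_u,\bar X-\mu\rangle$, so that $Q(u\mid x)=a_u^*+\langle b_u,x-\bar X\rangle$.

**Lemma 4.3.** *Suppose that for every $\varepsilon>0$ there is $M$ such that, for large $n$, the following holds with probability at least $1-\varepsilon$. For every $u$,*

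$$(\hat a(u)-a_u^*,\ \hat b_u-\hat Pb_u)=(v_0,f_v)$$

*for some $k\le Mm$ and $v\in\mathbb R^{k+1}$ with $|v|\le M\delta$. Then the estimator has resolution $m$.*

*Proof.* By (4.6) and (4.7), $\sup_u\|K_\lambda^{1/2}(\hat b_u-b_u)\|=O_P(\delta)$. Since $K_\lambda\ge\lambda I$, this gives the first part of (3.1). The second part follows from Lemma 4.1 and

$$
\hat Q(u\mid x)-Q(u\mid x)=\hat a(u)-a_u^*+\langle\hat b_u-b_u,x-\mu\rangle+\langle\hat b_u-b_u,\mu-\bar X\rangle. \qquad ∎
$$

Define $H(x)=\min(x^2,|x|)$. The function $H$ is 2-Lipschitz and $\sqrt H$ is subadditive. We shall use

$$
H(x+y)\ge\tfrac12H(x)-H(y),\qquad x^2-x^4\le H(x)\le x^2\le(1+|x|)H(x). \tag{4.8}
$$

Put $\psi_{iu}(x)=F(Q(u\mid X_i)+x\mid X_i)-u$. This function is nondecreasing and Lipschitz. By (A5) and (A6),

$$
cH(x)\le x\psi_{iu}(x),\qquad cH(x)\le\int_0^x\psi_{iu}(t)\,dt\le CH(x). \tag{4.9}
$$

**Lemma 4.4.** *Assume $s>3$ or (3.2), and let $R=M\delta$ with $M$ fixed. With probability tending to one,*

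$$\mathbb E_XH(v_0+\langle f_v,X^c\rangle)\ge R^2/2$$

*for all $v\in\mathbb R^{m+1}$ with $|v|=R$. Here $\mathbb E_X$ integrates over an independent copy of $X$ only.*

*Proof.* By (4.5), the second moment of $v_0+\langle f_v,X^c\rangle$ is $R^2(1+O(\eta))$. By (4.7), its fourth moment is at most $Cm^2R^4$, and under (3.2) it is at most $CR^4$. Since $m^2\delta^2=m^{3-s}$, the fourth moment is $o(R^2)$ in either case. Now apply (4.8). ∎

### 4.2. A bound for the comparison statistic

In Sections 4.2 and 4.3, $\hat K$ is the sample covariance of Section 2.2. Define

$$Q_i(u)=Q(u\mid X_i),\qquad p_i(u)=a_u^*+\langle\hat Pb_u,\hat X_i-\bar X\rangle.$$

Then $p(u)\in\mathcal V_m$ and

$$
Q_i(u)-p_i(u)=\langle\hat P^\perp b_u,\hat X_i-\bar X\rangle-\langle b_u,D_i+N_i\rangle .
$$

Choose one point from each nonempty set $\mathcal U\cap((j-1)/n,j/n]$. For $u\in\mathcal U$, let $u'$ be the point chosen from its set, and put $\tilde p(u)=p(u')$. Since $\psi_{iu}(Q_i(u')-Q_i(u))=u'-u$, (4.9) gives $|Q_i(u')-Q_i(u)|\le C/n$ for large $n$. Together with (4.3) and (4.6), this yields

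$$
\bar r:=\sup_u\{\|Q(u)-p(u)\|_n+\|Q(u)-\tilde p(u)\|_n\}=O_P(\delta). \tag{4.10}
$$

**Lemma 4.5.** *There is a universal constant $A$ such that, with probability tending to one,*

$$
T_u^\omega(\tilde p(u)+g,\tilde p(u))\ge c\,\mathbb E_n[(1+\omega|g_i|)H(g_i)]-C\bar r^2-\pi_k^\omega(\|g\|_n)-n^{-1}
$$

*simultaneously for all $u\in\mathcal U$, $\omega\in\{0,1\}$, $k\le\operatorname{rank}\hat K$, and $g\in\mathcal V_k$ with $\|g\|_n\le1$.*

*Proof.* Condition on all curves and measurement errors. The $Y_i$ remain independent. Write $\tilde p=\tilde p(u)$, and recall that

$$
\rho_u(y-q-x)-\rho_u(y-q)=\int_0^x\{1(y\le q+t)-u\}\,dt .
$$

*Step 1: the conditional mean.* Let $r_i=Q_i(u)-\tilde p_i$. By (4.8) and (4.9),

$$
\int_0^{g_i}\psi_{iu}(t-r_i)\,dt\ge cH(g_i-r_i)-CH(r_i)\ge c'H(g_i)-C'H(r_i).
$$

Multiply by $1+\omega|g_i|$, and use $(1+\omega|g_i|)H(r_i)\le r_i^2+\omega|g_ir_i|$. When $\omega=1$, absorb the cross term by Young's inequality and the last inequality in (4.8). The conditional mean of $T_u^\omega$ is thus at least $c\,\mathbb E_n[(1+\omega|g_i|)H(g_i)]-C\bar r^2$.

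*Step 2: one center and one radius.* The centered part of $T_u^\omega$ is the centered average of $h_i(g_i)$, where

$$
h_i(x)=(1+\omega|x|)\int_0^x1(Y_i\le\tilde p_i+t)\,dt .
$$

It depends on $u$ only through $\tilde p$. Fix $\tilde p$, $k$, $\omega$ and $R\le1$, and write $g_i=z_i^k\cdot v$ with $|v|\le R$. We have $h_i(0)=0$. On the relevant interval, $h_i$ is Lipschitz with constant $\ell_i=1+2\omega R|z_i^k|$.

Apply symmetrization and the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) to the functions $h_i(\cdot/\ell_i)$. The expected supremum of the absolute value of the centered average is at most

$$
CR\big(n^{-1}\mathbb E_n[\ell_i^2|z_i^k|^2]\big)^{1/2}\le C\big(R\sqrt{k/n}+\omega R^2\sqrt{\nu_k}\big).
$$

The $i$th summand ranges over an interval of length at most $(1+\omega|g_i|)|g_i|$. The average of the squared lengths is at most $\ell^2=2R^2+2\omega R^4n\nu_k$.

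The functional Hoeffding inequality (Wainwright, 2019, Theorem 3.26) states that, in this situation, the supremum exceeds its mean by $t$ with probability at most $\exp(-nt^2/(4\ell^2))$. Take $t=2\ell\sqrt{3\log n/n}$. Outside an event of probability $n^{-3}$, the centered average is then at least $-\pi_k^\omega(R)/4$ for all $|v|\le R$, provided $A$ is a large enough universal constant.

*Step 3: union bound.* Apply Step 2 to the at most $n$ centers, the at most $n$ values of $k$, both values of $\omega$, and the radii $R=2^{-j}\ge1/(2n)$. The total failure probability tends to zero. Since $\pi_k^\omega(2R)\le4\pi_k^\omega(R)$, this covers $1/(2n)\le\|g\|_n\le1$. For smaller $g$, the centered average is bounded in absolute value by $\|g\|_n+\|g\|_n^2\le1/n$. ∎

### 4.3. Proofs of Theorems 3.2 and 3.3

*Proof of Theorem 3.2.* Let $R=M\delta$ and $g_i=z_i^m\cdot v$ with $|v|=R$. The $O_P$ terms below do not depend on $M$. Write

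$$
g_i=v_0+\langle K_\lambda^{1/2}f_v,V_i\rangle+\langle f_v,D_i+N_i-(\bar X-\mu)\rangle .
$$

By (4.3), (4.7) and Lemma 4.1, the last term has empirical mean square $R^2O_P(\tau^2)$. By symmetrization and contraction,

$$
\sup_{|v_0|\le R,\ \|h\|\le CR}\big|(\mathbb E_n-\mathbb E)H(v_0+\langle h,V_i\rangle)\big|=R\,O_P(\sqrt{m/n}).
$$

Lemma 4.4 and (4.8) now give $\mathbb E_n[H(g_i)]\ge R^2/4-R\,O_P(\delta)-R^2o_P(1)$. By Lemma 4.5, uniformly in $u$ and $v$,

$$
T_u^0(\tilde p(u)+g,\tilde p(u))\ge\delta^2\{cM^2-M\,O_P(1)-O_P(1)-M^2o_P(1)\}.
$$

For large $M$, the right side is positive with probability arbitrarily close to one. By convexity of the check loss, every minimizer over $\mathcal V_m$ then lies within $\|\cdot\|_n$-distance $M\delta$ of $\tilde p(u)$. Apply (4.10) and Lemma 4.3. ∎

*Proof of Theorem 3.3.* Since $T_u^1$ is antisymmetric, Lemma 4.5 gives $\Gamma_u(\tilde p(u))\le C\bar r^2+1/n$. By the definition of the estimator,

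$$
\sup_u\{\Gamma_u(\hat q(u))+\hat m(u)/n\}\le C\bar r^2+(m+2)/n=O_P(\delta^2). \tag{4.11}
$$

Here $\delta^2\asymp m/n$. Hence, for a large integer $M$, we have $\hat m(u)\le k:=Mm$ for all $u$ with probability arbitrarily close to one. Fix such an $M$.

We next bound $\nu_k$. By (4.1)–(4.4) and (4.7),

$$
n^{-1}\mathbb E_n|\Pi_kX_i^c|^4=O_P(m^2/n)=O_P(\tau^2),\qquad
n^{-1}\mathbb E_n|\Pi_kD_i|^4\le(\mathbb E_n|\Pi_kD_i|^2)^2=O_P(\tau^4),
$$

$$
n^{-1}\mathbb E_n|\Pi_kN_i|^4\le n^{-1}\max_i|\Pi_kN_i|^2\;\mathbb E_n|\Pi_kN_i|^2
=O_P\Big(\frac{\log n}{n\lambda}\,m\tau^2\Big)=O_P(\tau^4\log n).
$$

The intercept and the centering contribute $O_P(1/n)$. Since $\tau$ is of the order of a negative power of $n$, we get $\nu_k\log n=o_P(1)$. Thus $\pi_k^1(R)\le C_M\delta R+o_P(1)R^2$.

Write $\hat q(u)-\tilde p(u)=tg$, where $t\ge1$, $g\in\mathcal V_k$, and

$$R:=\|g\|_n=\min\{1,\|\hat q(u)-\tilde p(u)\|_n\}.$$

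Increments of a convex function increase along a line. The weights $1+|g_i|$ are the same in the two comparisons below, so

$$
T_u^1(\hat q(u),\hat q(u)-g)\ge T_u^1(\tilde p(u)+g,\tilde p(u)).
$$

By Lemma 4.5 and (4.8),

$$
\Gamma_u(\hat q(u))\ge cR^2-C\bar r^2-2\pi_k^1(R)-1/n .
$$

Together with (4.11), this gives $R=O_P(\delta)$ uniformly in $u$. In particular $R<1$, so $R=\|\hat q(u)-\tilde p(u)\|_n$. Apply (4.10) and Lemma 4.3. ∎

### 4.4. Proof of Theorem 3.4

Condition on the first half of the sample. By Lemmas 4.1 and 4.2, we may assume that (4.7) holds and that $\|K_\lambda^{-1/2}(\bar X-\mu)\|\le1$. Now $\mathbb E_n$ averages over the second half, and $\bar{\mathbb E}$ denotes the conditional expectation of that average.

*Step 1: the stochastic term.* We claim that

$$
\sup_{u,\ a,\ f\in\mathcal H_m}|S_u(a,f)-\mathbb ES_u(a,f)|=O_P(\delta). \tag{4.12}
$$

The indicators in $S_u$, together with the constant $1$, form a class of VC dimension at most $Cm$. Under any probability measure, such a class has an $L_2$ cover of radius $t\in(0,1)$ and cardinality at most $(C/t)^{Cm}$ (van der Vaart and Wellner, 1996, Theorem 2.6.4).

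Consider the products of these indicators with $z_i\cdot h$, $|h|=1$. Put $G^2=\|\mathbb E_n[z_i^{\otimes2}]\|$. First choose a $t$-net of the unit sphere. For each $h$ in the net, cover the indicators under the measure with weights proportional to $(z_i\cdot h)^2$. This gives an empirical $L_2$ cover of the products with radius $2tG$ and cardinality at most $(C/t)^{Cm}$.

By symmetrization and Dudley's entropy bound, the left side of (4.12) has expectation at most $C\sqrt{m/n}\,\mathbb EG$. By (4.2), (4.4) and (4.7), $\mathbb EG^2\le C(1+\sigma^2\Delta m^\alpha)$. The claim follows from (4.1).

*Step 2: the mean.* Let $\tilde z_i=(1,\Pi_m(X_i+\check D_i-\bar X))$. Then $\bar{\mathbb E}(\tilde z_i\cdot h)^2\le C|h|^2$. For a feasible pair $(a,f)$, define $v$ by $(v_0,f_v)=(a-a_u^*,f-\hat Pb_u)$. Then

$$
a+\langle f,\hat X_i-\bar X\rangle-Q(u\mid X_i)=\tilde z_i\cdot v+w_i+\langle f,N_i\rangle,
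$$

where

$$
w_i=\langle f,D_i\rangle-\langle f_v,\check D_i\rangle-\langle\hat P^\perp b_u,X_i-\bar X\rangle .
$$

Since $\|f\|\le B$ and $\|f_v\|\le2B$, (4.6) gives $\bar{\mathbb E}w_i^2=O_P(\delta^2)$ uniformly.

The noise $\check N_i$ is centered and independent of $(Y_i,X_i,N_i)$. Hence

$$
\mathbb ES_u(a,f)=\bar{\mathbb E}\big[\tilde z_i\,\psi_{iu}(\tilde z_i\cdot v+w_i+\langle f,N_i\rangle)\big].
$$

Integrate first over $N_i$, which is centered and independent of $X_i$. By Taylor's formula and (A5), deleting $\langle f,N_i\rangle$ changes the integrated value of $\psi_{iu}$ by at most $C\sigma^2\Delta$. This is at most $C\delta$, because $\Delta\le\Delta^{\gamma/2}\le C\delta$. Deleting $w_i$ changes the whole expression by $O_P(\delta)$, by the Cauchy–Schwarz inequality. With (4.12), we obtain

$$
S_u(a,f)=\bar{\mathbb E}[\tilde z_i\,\psi_{iu}(\tilde z_i\cdot v)]+O_P(\delta) \tag{4.13}
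$$

in Euclidean norm, uniformly over $u$ and all feasible pairs.

*Step 3: identification.* The pair $(a_u^*,\hat Pb_u)$ is feasible and corresponds to $v=0$. By (4.13), the vector $\hat v$ of the estimator therefore satisfies

$$\sup_u\big|\bar{\mathbb E}[\tilde z_i\psi_{iu}(\tilde z_i\cdot\hat v)]\big|=O_P(\delta).$$

Suppose that $|\hat v|\ge R=M\delta$, and let $h=\hat v/|\hat v|$. Monotonicity of $\psi_{iu}$ and (4.9) give

$$
\bar{\mathbb E}[(\tilde z_i\cdot h)\psi_{iu}(\tilde z_i\cdot\hat v)]
\ge\bar{\mathbb E}[(\tilde z_i\cdot h)\psi_{iu}(R\tilde z_i\cdot h)]
\ge cR^{-1}\bar{\mathbb E}H(R\tilde z_i\cdot h).
$$

The variable $\tilde z_i\cdot h$ differs from $h_0+\langle f_h,X_i^c\rangle$ by a term with mean square $O_P(\tau^2)$. By Lemma 4.4 and (4.8), the right side is at least $cM\delta/8$ with probability tending to one. For large $M$, this contradicts the preceding upper bound outside an event of arbitrarily small probability. Apply Lemma 4.3. ∎

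### 4.5. Completion of the proof of Theorem 3.1(a)

If $s>3$, use Theorem 3.4.

If $s\le3$, then $\gamma\le\alpha-1<1$, so $\sigma^2\Delta\le C\Delta^\gamma$. Apply Theorem 3.3 to the first

$$n'=\min\{n,\lceil\Delta^{-\gamma s/(s-1)}\rceil\}$$

subjects. Its sampling condition holds with $n'$ in place of $n$, and $(n')^{1/s}\ge m_*$. ∎

## 5. Proofs of Proposition 3.1 and the lower bounds

Let $\varphi_1=1$ and $\varphi_{j+1}(t)=\sqrt2\cos(\pi jt)$. Let $\Lambda=\sum_jj^{-\alpha}\varphi_j^{\otimes2}$, and write $\Lambda^{1/2}Z=\sum_jj^{-\alpha/2}Z_j\varphi_j$ with independent standard normal $Z_j$.

Every model constructed below has a centered Gaussian $X$ and $Y=\langle b,X\rangle+\varepsilon$, where $\varepsilon$ is an independent standard normal variable. Thus (A2), (A5) and (A6) hold for large $C_1$, and $a(u)$ is the same in all of these models. The letter $c_0$ denotes a small constant.

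### 5.1. Proof of Proposition 3.1

Under the stated condition, for $0<h\le1$,

$$
\sum_jj^{-\alpha}\min(1,j^2h^2)\le Ch^\gamma . \tag{5.1}
$$

Hence $X=\Lambda^{1/2}Z$ satisfies (A8), and it has continuous paths by Kolmogorov's criterion. Taking $b=0$ gives an element of $\mathcal F$.

Conversely, $\sum_{j>J}\kappa_j$ is the least mean square error with which $X^c$ can be approximated from a $J$-dimensional subspace. Step functions and (A8) give $J^{1-\alpha}\le CJ^{-\gamma}$, so $\gamma\le\alpha-1$.

Suppose that $\gamma=2$. Apply Parseval's identity to the increments of the even, 2-periodic extension of $X^c$. This gives

$$
\sum_j4\sin^2(\pi jh/2)\,\mathbb E\langle X^c,\varphi_{j+1}\rangle^2\le C_1h^2 .
$$

By Fatou's lemma, $\sum_jj^2\,\mathbb E\langle X^c,\varphi_{j+1}\rangle^2<\infty$. Hence $\sum_{j>J}\kappa_j=o(J^{-2})$, which excludes $\alpha=3$. ∎

### 5.2. The sample size and noise terms

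Let $X=\Lambda^{1/2}Z$ and $k=\lceil\min\{n^{1/s},(nL/\sigma^2)^{1/(s+\alpha)}\}\rceil$. For $\theta$ uniform on $\{-1,1\}^k$, put

$$b^\theta=c_0k^{-\beta}\sum_{j=1}^k\theta_j\varphi_{k+j}.$$

These models belong to $\mathcal F$.

Let $W$ be the vector of measurements of one subject. The marginal laws of $Y$ and $W$ do not depend on $\theta$. Given $\theta$, the Kullback–Leibler divergence of the law of $(Y,W)$ from the product of its marginals is $-\frac12\log(1-\varrho_\theta^2)$. Here $\varrho_\theta$ is the multiple correlation of $Y$ with $W$. We have

$$
\varrho_\theta^2\le\langle b^\theta,\Lambda b^\theta\rangle\le c_0^2k^{1-s}.
$$

If $\sigma>0$, then $\operatorname{Cov}(W)\ge\sigma^2I$, so also $\varrho_\theta^2\le\sigma^{-2}\sum_{l=0}^L(\Lambda b^\theta)(l/L)^2$. The average of this bound over $\theta$ is at most $4c_0^2L\sigma^{-2}k^{1-s-\alpha}$.

By the choice of $k$, the mutual information between $\theta$ and the whole sample is therefore at most $4c_0^2k$.

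A Hamming ball of radius $k/4$ has prior mass at most $e^{-k/8}$. By Fano's inequality for such balls (Duchi and Wainwright, 2013), any estimator of $\theta$ lies within Hamming distance $k/4$ of $\theta$ with probability at most $8(4c_0^2k+\log2)/k$. This is at most $1/2$ for small $c_0$ and large $k$.

Given an estimator of the slope or of the quantile function, take the nearest vertex in the corresponding loss. This yields the lower bounds $ck^{1-2\beta}$ and $ck^{1-s}$, respectively.

### 5.3. The discretization term

We construct two models whose observed data have exactly the same law, for every $n$ and $\sigma$. Put

$$
k=\lceil L^{\gamma/(s-1)}\rceil,\qquad k_*=\lceil L^{\gamma/\alpha}\rceil,\qquad \varkappa=k_*^{-\alpha}\asymp L^{-\gamma},\qquad \vartheta=c_0k^{1/2-\beta}.
$$

Since $\beta>1/2$, we have $k/k_*\to0$ and $\vartheta\to0$. Also $\vartheta^2k^{-\alpha}\le Cc_0^2\varkappa$.

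*Step 1: an aliased eigenfunction.* The basis function $\chi(t)=\sqrt2\cos(2\pi Lt)$ equals $\sqrt2$ at every grid point. Move it to position $k_*$ in the basis, and keep the order of the other functions. We continue to write $\varphi_j$ and $\Lambda$ for the reordered basis and its operator, so that $\Lambda\chi=\varkappa\chi$.

The process $\Lambda^{1/2}Z$ still satisfies (A8). Indeed, (5.1) applies to the other basis functions, and $\varkappa\min(1,L^2h^2)\le h^\gamma$.

Let $P$ project onto $\operatorname{span}(\varphi_1,\chi)$, and put $e=\varphi_1+\sqrt2\chi$. For every continuous function $x$,

$$
x(l/L)=\langle x,e\rangle+((I-P)x)(l/L). \tag{5.2}
$$

*Step 2: two small rotations.* Let $\mathcal B=\operatorname{span}(\varphi_{k+1},\dots,\varphi_{2k})$, and define

$$
x_0=\varphi_1+\vartheta k^{-1/2}\sum_{j=k+1}^{2k}\varphi_j,\qquad y=(\Lambda-\varkappa I)x_0,\qquad p=y/\|y\| .
$$

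Put $c_1=\langle x_0,p\rangle$, $d=x_0-c_1p$, and

$$
q=\frac{d+(2c_1^2-\|d\|^2)^{1/2}\chi}{\sqrt2\,c_1}.
$$

For large $L$, the pair $p,q$ is well defined and orthonormal, with $\|p-\varphi_1\|\le C\vartheta k^{-\alpha}$ and $\|q-\chi\|\le C\vartheta$. The vector $c_1(p+\sqrt2q)$ differs from $x_0$ by a multiple of $\chi$. Hence

$$
(\Lambda-\varkappa I)(p+\sqrt2q)\in\mathbb Rp . \tag{5.3}
$$

Let $U_1$ be the plane rotation that takes $p$ to $\varphi_1$. It acts within $\mathbb R\varphi_1\oplus\mathcal B$. Let $U_2$ be the plane rotation that takes $U_1q$ to $\chi$. It acts within $\mathcal B\oplus\mathbb R\chi$. Then $U=U_2U_1$ satisfies $Up=\varphi_1$ and $Uq=\chi$.

Using the condition numbers of $\Lambda^{1/2}$ on these two subspaces, we find

$$
\|\Lambda^{-1/2}(U_1-I)\Lambda^{1/2}\|\le C\vartheta k^{-\alpha/2},\qquad
\|\Lambda^{-1/2}(U_2-I)\Lambda^{1/2}\|\le C\vartheta k^{-\alpha/2}\varkappa^{-1/2}\le Cc_0 .
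$$

Therefore

$$
\Lambda^{-1/2}U\Lambda^{1/2}=I+G,\qquad \operatorname{rank}G\le4,\qquad \|G\|\le Cc_0\le\tfrac12 . \tag{5.4}
$$

*Step 3: the two models.* Let $S=I-2P$ and $\tilde b=\Lambda^{-1}y$. Define

$$
X_+=U\Lambda^{1/2}Z=\Lambda^{1/2}(I+G)Z,\qquad b_+=U\tilde b,\qquad X_-=SX_+,\qquad b_-=-Sb_+ .
$$

Both covariance operators have eigenvalues $j^{-\alpha}$, with eigenfunctions $U\varphi_j$ and $SU\varphi_j$, respectively. In these bases, the coefficients of $b_\pm$ are $\pm\langle\tilde b,\varphi_j\rangle$. They are bounded by $1$ for $j=1$ and by $c_0k^{-\beta}$ for $k<j\le2k$, and they vanish otherwise. Thus (A3) and (A4) hold.

Both processes differ from $\Lambda^{1/2}Z$ by a finite combination of basis functions, so their paths are continuous. Since $S$ commutes with $\Lambda$, (5.4) shows that their increments have at most four times the variance of those of $\Lambda^{1/2}Z$. Hence (A8) holds, and both models belong to $\mathcal F$.

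*Step 4: equality of the observed laws.* Let $K_+=U\Lambda U^*$. Then $K_+b_+=Uy\in\mathbb R\varphi_1$. By (5.3), $K_+e=U\Lambda(p+\sqrt2q)$ also lies in the range of $P$. The centered Gaussian pair

$$(\langle X_+,e\rangle,\ \langle X_+,b_+\rangle)$$

is therefore independent of $(I-P)X_+$.

Passing from model $+$ to model $-$ changes the sign of this pair and leaves $(I-P)X_+$ unchanged. By (5.2), the grid values and the response have the same joint law in the two models. This remains true after independent measurement errors are added.

*Step 5: separation.* The vector $\tilde b-y=(I-\Lambda)\tilde b$ lies in $\mathcal B$ and has norm $\vartheta(1+o(1))$. The projections of $p$ and $q$ onto $\mathcal B$ tend to zero, and $y\in\mathbb Rp$. Hence

$$
\|(I-P)b_+\|=\operatorname{dist}(\tilde b,\operatorname{span}(p,q))\ge\vartheta/2 .
$$

It follows that $b_+-b_-=2(I-P)b_+$ lies in $\mathcal B$ and has squared norm at least $c_0^2k^{1-2\beta}$. For any $\bar b$, the sum of its two squared errors is therefore at least $ck^{1-2\beta}$.

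For the quantile function, let $P_\pm$ be the laws of $X_\pm$. By (5.4), each is within total variation distance $Cc_0$ of the law of $\Lambda^{1/2}Z$, because the change of covariance is confined to a subspace of dimension at most eight. Choose $c_0$ so that the distance between $P_+$ and $P_-$ is at most $1/4$.

Under $P_+$, the difference $Q_+(u\mid x)-Q_-(u\mid x)=\langle b_+-b_-,x\rangle$ is centered Gaussian. By (5.4), its variance is at least

$$\tfrac14(2k)^{-\alpha}\vartheta^2\ge ck^{1-s}.$$

Its square thus exceeds $c'k^{1-s}$ on a set of $P_+$-probability $1/2$. This set has mass at least $1/4$ under $P_+\wedge P_-$. For any function $\bar Q$, the two losses therefore satisfy

$$
\mathcal E_+(\bar Q,u)+\mathcal E_-(\bar Q,u)\ge\tfrac12\int(Q_+-Q_-)^2\,d(P_+\wedge P_-)\ge ck^{1-s}.
$$

By Step 4, every estimator has the same distribution in the two models. For each loss, one of the models therefore gives probability at least $1/2$ to an error of the stated order.

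For each $n$, use Section 5.2 or Section 5.3 according to which entry attains the minimum in $m_*$. This proves Theorem 3.1(b). ∎
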